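# Snyder spaces classified

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We find all rotationally covariant self-adjoint realizations of the Euclidean Snyder algebra on momentum space, in every dimension $d\ge3$ and for wavefunctions with any finite number of components. For one component, the complete list consists of the two known representations and an infinite sequence of new ones, each with its own radial spectrum. With more components there are continuous families of irreducible realizations. In all cases every Cartesian coordinate has the same evenly spaced spectrum. The two known representations are the only irreducible ones in which the coordinates exponentiate to an action of $SO(d+1)$.

## 1 Introduction

Snyder's algebra of 1947 was designed to reconcile a discrete space with continuous symmetries [1]. In $d$ Euclidean dimensions its coordinates and angular momenta close on $so(d+1)$, and discreteness is usually deduced from the representation theory of the corresponding compact group. This step involves an assumption. The flows generated by the coordinates reach infinite momentum at a finite value of the flow parameter. The coordinates therefore become self-adjoint only after asymptotic conditions are chosen, and these conditions need not produce a group action.

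For $d=3$, Lu and Stern [2] argued that a consistent action of $SO(4)$ requires opposite points at infinite momentum to be identified, which turns momentum space into $SO(3)$. They obtained two representations, ${\cal H}_B$ and ${\cal H}_F$, in which a quantum number $j$ is respectively integer and half-integer. These were subsequently applied to particle dynamics [3], supersymmetry [4] and curved space [5], and the $so(4)$ argument for the lattice remains the standard one [6], [7]. Radial eigenfunctions were also found in [8]. Self-adjointness of a single deformed coordinate was examined in [9], and for a related multidimensional algebra in [10]. The analogous problem for partial derivatives on a bounded region appears in [11], [12]. We know of no previous classification of the joint self-adjoint realizations of Snyder's coordinates.

This article gives such a classification for all $d\ge3$. We ask that the coordinate in every direction be self-adjoint, that these operators share a core, and that they be covariant under ordinary rotations. No topology at infinite momentum and no action of $SO(d+1)$ is assumed. The results are as follows.

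1. The realizations correspond one-to-one to sequences of subspaces of a finite-dimensional space, subject to the explicit conditions (3.8).
2. For one-component wavefunctions, the complete list is ${\cal H}_B,\ {\cal H}_F,\ {\cal H}_1,\ {\cal H}_2,\dots$. The new representation ${\cal H}_N$ changes between integer and half-integer $j$ when the angular momentum exceeds $N$. No two members of the list have the same radial spectrum, counted with degeneracy.
3. In every realization, each Cartesian coordinate has pure point spectrum $\mathbb Z/\Lambda$, where $\Lambda$ is the deformation parameter. The lattice thus does not require the compact group.
4. In every realization, the $so(d+1)$ relations hold on a common invariant core. They exponentiate precisely for direct sums of ${\cal H}_B$ and ${\cal H}_F$.

The last item proves that the list in [2] is exhaustive under the group assumption made there, and extends it to all $d\ge 3$. The remaining realizations are instances of Nelson's observation [13] that commutation relations on a common core need not exponentiate.

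Section 2 sets up the algebra and defines the realizations. In section 3 we derive all allowed asymptotic conditions. Section 4 lists the one-component solutions and diagonalizes the Cartesian and radial coordinates. Commutation relations and symmetry transformations are treated in section 5, and section 6 contains closing remarks. Appendix A gives continuous families of irreducible realizations, while Appendix B shows that the lattice can be lost if our assumptions are weakened.

## 2 Snyder Algebra and Position Operators

### 2.1 $d$-dimensional Snyder algebra

The defining relations are
$$[x_i,x_j]=\frac{i}{\Lambda^2}L_{ij},\qquad [x_i,p_j]=i\Big(\delta_{ij}+\frac{p_ip_j}{\Lambda^2}\Big),\qquad [p_i,p_j]=0, \tag{2.1}$$
where $L_{ij}=x_ip_j-x_jp_i$ and $i,j=1,\dots,d$. We take $d\ge3$ and $\Lambda^2>0$, and use units with $\Lambda=1$.

As in [2], the coordinates are built from a canonical pair by $x_i=q_i+\frac12(p_iq_jp_j+p_jq_jp_i)$. We take the pair to satisfy the Weyl relations. By the Stone–von Neumann theorem it then acts on functions of $p$ with values in a multiplicity space $K$. We assume $0<\dim K<\infty$; the case treated in [2] is $K=\mathbb C$. After rescaling wavefunctions by $(1+p^2)^{(d+1)/4}$, one has
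$${\cal H}=L^2(\mathbb R^d,d\mu)\otimes K,\qquad d\mu=\frac{d^dp}{(1+p^2)^{(d+1)/2}},\qquad x_i=i\Big(\frac{\partial}{\partial p_i}+p_ip_j\frac{\partial}{\partial p_j}\Big). \tag{2.2}$$
Relations (2.1) hold on ${\cal C}=C_c^\infty(\mathbb R^d)\otimes K$. A rotation $g\in SO(d)$ acts by $(U_g\psi)(p)=\psi(g^{-1}p)$.

Again following [2], we map momentum space to an open hemisphere of $S^d$:
$$(\vec P,P_0)=\frac{(p,1)}{\sqrt{1+p^2}}=(n\sin\chi,\ \cos\chi),\qquad n\in S^{d-1},\quad 0\le\chi<\frac\pi2 . \tag{2.3}$$
Then $d\mu$ is the round measure, infinite momentum is the equator $\chi=\pi/2$, and
$$x_i=i\Big(P_0\frac{\partial}{\partial P_i}-P_i\frac{\partial}{\partial P_0}\Big)=i\,(n_i\partial_\chi+\cot\chi\,\nabla_i), \tag{2.4}$$
where $\nabla$ is the gradient on $S^{d-1}$.

### 2.2 Self-adjoint realizations

For a unit vector $e$, let $x_e=e_ix_i$. By a *Snyder space* we shall mean a family of self-adjoint operators $X_e$ on ${\cal H}$, one for each $e$, with three properties:

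- **(S1)** $X_e=x_e$ on ${\cal C}$.
- **(S2)** $U_gX_eU_g^{-1}=X_{ge}$ for all $g\in SO(d)$.
- **(S3)** The common domain ${\cal D}=\bigcap_e{\rm Dom}\,X_e$ is a core for every $X_e$.

By (S1), $X_e$ acts as the differential operator $x_e$ on its whole domain. Condition (S3) then says that $X_e$ is the closure of $e_iX_i$ on ${\cal D}$, so that the operators are components of one vector.

An *intertwiner* between two Snyder spaces is a bounded map $T$ which commutes with the translations $e^{i\xi\cdot p}$ and satisfies $TX_e\subset X'_eT$. Two spaces are *equivalent* if they have a unitary intertwiner. A space is *irreducible* if its only self-intertwiners are scalars.

## 3 Momentum space

### 3.1 Boundary values at infinite momentum

Here we express self-adjointness in terms of boundary values, using the standard method of boundary forms [14].

Fix $e$, and let $\Omega$ be the unit ball in $e^\perp$. Parametrize the hemisphere by
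$$\vec P=y+r\sin\theta\;e,\qquad P_0=r\cos\theta,\qquad r=\sqrt{1-y^2},\qquad y\in\Omega,\quad|\theta|<\frac\pi2 .$$
In these variables
$$d\mu=dy\,d\theta,\qquad x_e=i\partial_\theta,\qquad e\cdot p=\tan\theta . \tag{3.1}$$
The adjoint $x_e^{\max}$ of $x_e|_{\cal C}$ is therefore $i\partial_\theta$ on all $H^1$ functions of $\theta$ with values in $L^2(\Omega)\otimes K$. Its self-adjoint restrictions are given by
$$\psi|_{\theta=\pi/2}=V\,\psi|_{\theta=-\pi/2}, \tag{3.2}$$
with $V$ unitary on $L^2(\Omega)\otimes K$.

The two end values of a function in ${\rm Dom}\,x_e^{\max}$ are arbitrary, and they sit at the points $n=y\pm re$ of the equator. Put $t=e\cdot n$. Then $dy=|t|\,d\sigma$, with $d\sigma$ the round measure on $S^{d-1}$. The end values thus define a surjection, continuous in the graph norm,
$$\Gamma_e:\ {\rm Dom}\,x_e^{\max}\to{\cal E}_e=L^2(S^{d-1},|t|\,d\sigma)\otimes K .$$
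Integration by parts gives
$$\langle\phi,x_e\psi\rangle-\langle x_e\phi,\psi\rangle=i\,[\Gamma_e\phi,\Gamma_e\psi]_e,\qquad [f,f']_e=\int t\,\langle f,f'\rangle_K\,d\sigma . \tag{3.3}$$

For a subspace $Z\subset{\cal E}_e$, let $Z^{[e]}$ be its orthogonal space with respect to $[\,,]_e$. We call $Z$ *neutral* if $Z\subset Z^{[e]}$.

Suppose that ${\cal C}\subset D\subset{\rm Dom}\,x_e^{\max}$, and put $Z=\Gamma_eD$. By (3.3), the adjoint of $x_e|_D$ has domain $\Gamma_e^{-1}(Z^{[e]})$. An operator is essentially self-adjoint exactly when it and its adjoint are both symmetric. Hence
$$x_e|_D\ \text{is essentially self-adjoint}\iff Z\ \text{and}\ Z^{[e]}\ \text{are both neutral}. \tag{3.4}$$

To compare different directions, introduce the Hilbert space
$${\cal Q}=\{\psi\in{\cal H}:\ x_i\psi\in{\cal H}\ \text{for all } i\},\qquad \|\psi\|_{\cal Q}^2=\|\psi\|^2+\sum_i\|x_i\psi\|^2,$$
with derivatives taken in the sense of distributions. From (2.4),
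$$\sum_i|x_i\psi|^2=|\partial_\chi\psi|^2+\cot^2\chi\,|\nabla\psi|^2 . \tag{3.5}$$
Any $\psi\in{\cal Q}$ is thus locally $H^1$ in the open hemisphere, and $\partial_\chi\psi\in{\cal H}$. It follows that $\psi$ has a limit $\Gamma\psi$ in $L^2(S^{d-1})\otimes K$ as $\chi\to\pi/2$. The map $\Gamma$ is continuous on ${\cal Q}$ and commutes with rotations.

Let $\phi$ be smooth on the closed hemisphere. Applying the divergence theorem on $\chi<\chi_0$ and letting $\chi_0\to\pi/2$ gives (3.3) with $\Gamma\psi$ in place of $\Gamma_e\psi$. Since the boundary value of $\phi$ is an arbitrary smooth function, $\Gamma_e\psi=\Gamma\psi$ for all $e$ and all $\psi\in{\cal Q}$.

### 3.2 Asymptotic conditions

We now show that a Snyder space is determined by one subspace of $K$ for each angular momentum.

Let ${\cal Y}_\ell$ be the space of spherical harmonics of degree $\ell$ on $S^{d-1}$. For $d\ge3$ these spaces carry irreducible, mutually inequivalent representations of $SO(d)$ [15].

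The common domain ${\cal D}$ is closed in ${\cal Q}$ and rotation invariant, and rotations act strongly continuously on ${\cal Q}$. The projection $\Pi_\ell$ onto angular momentum $\ell$ is a weighted average of rotations, so it preserves ${\cal D}$. By Schur's lemma,
$$\Gamma\,\Pi_\ell{\cal D}={\cal Y}_\ell\otimes K_\ell$$
for some subspace $K_\ell\subset K$.

Let $W$ be the space of finite sums from $\bigoplus_\ell{\cal Y}_\ell\otimes K_\ell$, and let $\overline W$ be its closure in $L^2(S^{d-1})\otimes K$. Then $W\subset\Gamma{\cal D}\subset\overline W$. Convergence in $L^2$ implies convergence in ${\cal E}_e$, so $(\Gamma{\cal D})^{[e]}=W^{[e]}$. From (S3) and (3.4), both $W$ and $W^{[e]}$ are neutral, and
$${\rm Dom}\,X_e=\Gamma_e^{-1}\big(W^{[e]}\big),\qquad {\cal D}=\{\psi\in{\cal Q}:\ \Gamma\psi\in\overline W\}. \tag{3.6}$$
The second formula uses $\overline W\subset W^{[e]}$. The sequence $(K_\ell)$ therefore determines the Snyder space.

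To say which sequences occur, define
$$K^-_\ell=K_\ell\cap K_{\ell-2}\cap K_{\ell-4}\cap\cdots,\qquad K^+_\ell=K_\ell\cap K_{\ell+2}\cap K_{\ell+4}\cap\cdots, \tag{3.7}$$
where the first intersection ends with $K_0$ or $K_1$. Our main result is the following.

*Snyder spaces are in one-to-one correspondence with the sequences of subspaces $K_\ell\subset K$ which satisfy*
$$\begin{aligned}
&\text{(a)}\quad K_\ell\perp K_{\ell+1}&&(\ell\ge0),\\
&\text{(b)}\quad K_0^\perp=K_1,\\
&\text{(c)}\quad K_\ell^\perp=K^-_{\ell-1}+K^+_{\ell+1}&&(\ell\ge1).
\end{aligned}\tag{3.8}$$
*The intertwiners are the constant maps $T:K\to K'$ with $TK_\ell\subset K'_\ell$ for all $\ell$.*

The proof occupies the next two subsections.

### 3.3 Self-adjointness

Here we show that $W$ and $W^{[e]}$ are both neutral if and only if (3.8a) and (3.8c) hold.

We separate variables about the axis $e$. The space ${\cal Y}_\ell$ is spanned by the functions
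$$h(y)\,G_{\ell-m}(t),\qquad 0\le m\le\ell . \tag{3.9}$$
Here $h$ is a homogeneous harmonic polynomial of degree $m$ on $e^\perp$, and $G_0,G_1,\dots$ are the orthonormal Gegenbauer polynomials for the weight $w=(1-t^2)^{m+(d-3)/2}$ on $(-1,1)$ [15]. We suppress their dependence on $m$.

We need three standard properties [16]. First, $G_a$ has parity $(-1)^a$, and $G_a(0)\neq0$ for even $a$. Second, $tG_a$ is a combination of $G_{a+1}$ and, if $a\geq1$, $G_{a-1}$, with nonzero coefficients. Third, the Christoffel–Darboux formula with one argument equal to zero gives
$$\frac{G_b(t)}{t}=\gamma_b\sum_{a<b}G_a(0)\,G_a(t)\qquad(b\ \text{odd}), \tag{3.10}$$
with $\gamma_b$ real and nonzero.

By the second property, the form $[\,,]_e$ couples ${\cal Y}_\ell$ to ${\cal Y}_{\ell'}$ exactly when $|\ell-\ell'|=1$. So $W$ is neutral if and only if (3.8a) holds. We assume this from now on.

An orthonormal basis of the polynomials $h$ splits ${\cal E}_e$, the form and $W^{[e]}$ into sectors. In a sector of degree $m$, an element is a $K$-valued function $f(t)$ with $\int|f|^2|t|\,w\,dt<\infty$. Then $tf\in L^2(w\,dt)\otimes K$, with expansion coefficients $c_a(f)=\int tf\,G_a\,w\,dt$, and
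$$f\in W^{[e]}\iff c_a(f)\in K_{m+a}^\perp\quad\text{for all }a\ge0 . \tag{3.11}$$
Because $\int|tf|^2\,w\,dt/|t|$ is finite, we also have:

$(*)$ *If a component of $tf$ is a polynomial, that polynomial vanishes at $t=0$.*

For odd $b$, define $u_b(f)=\int fG_b\,w\,dt$. This integral converges, and (3.10) gives
$$u_b(f)=\gamma_b\sum_{a<b}G_a(0)\,c_a(f). \tag{3.12}$$

*Necessity of (3.8c).* By (3.8a), the right side of (3.8c) is contained in the left side. Suppose the inclusion is strict for some $\ell\ge1$. Then there is a nonzero $u\in K_\ell^\perp$ orthogonal to both $K^-_{\ell-1}$ and $K^+_{\ell+1}$.

Choose $m\in\{0,1\}$ so that $b=\ell-m$ is odd. Since $K$ is finite-dimensional, the orthogonal complement of an intersection is the sum of the complements. So there are finitely many vectors $v_a\in K^\perp_{m+a}$, with $a$ even, such that
$$u=\sum_{a<b}v_a=-\sum_{a>b}v_a .$$
Since $\sum_av_a=0$, both
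$$f=\frac1t\sum_a\frac{G_a(t)}{G_a(0)}\,v_a\qquad\text{and}\qquad f'=\frac{G_b(t)}{t}\,u$$
are polynomials. They lie in $W^{[e]}$ by (3.11). From (3.12),
$$[f,f']_e=\langle u_b(f),u\rangle=\gamma_b|u|^2\ne0 .$$
So $W^{[e]}$ is not neutral.

*Sufficiency of (3.8c).* We first show that the sequence eventually alternates. We have $K^-_{\ell+2}\subset K^-_\ell$ and $K^+_\ell\subset K^+_{\ell+2}$, so in finite dimensions both sequences have period two for large $\ell$. By (3.8c), so does $K_\ell$. For large $\ell$ it follows that $K^-_{\ell-1}\subset K_{\ell+1}=K^+_{\ell+1}$, and (3.8c) becomes
$$K_{\ell+1}=K_\ell^\perp\qquad(\ell\ \text{large}). \tag{3.13}$$

Now fix a sector. Condition (3.11) holds separately for the even and odd parts of a function, and the form vanishes between functions of equal parity. It is therefore enough to show that $[f,f']_e=0$ for $f$ odd and $f'$ even, both in $W^{[e]}$.

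Let $E$ be the projection onto $K_{m+a}$ for large even $a$. By (3.13), $1-E$ projects onto $K_{m+b}$ for large odd $b$. By (3.11), $E\,tf$ and $(1-E)\,tf'$ have only finitely many nonzero coefficients, so they are polynomials. By $(*)$, $Ef$ is a polynomial too. Expanding the odd polynomials $Ef$ and $(1-E)\,tf'$ in the $G_b$ gives
$$[f,f']_e=\int\langle Ef,tf'\rangle\,w\,dt+\int\langle f,(1-E)\,tf'\rangle\,w\,dt=\sum_{b\ {\rm odd}}\langle u_b(f),c_b(f')\rangle, \tag{3.14}$$
where only finitely many terms are nonzero.

Fix an odd $b$ and put $\ell=m+b$. A vector $v\in K^-_{\ell-1}$ is orthogonal to $c_a(f)$ for all even $a<b$, and hence to $u_b(f)$.

A vector $v\in K^+_{\ell+1}$ is orthogonal to $c_a(f)$ for all even $a>b$. Therefore
$$\langle v,tf\rangle=\sum_{a<b}\langle v,c_a(f)\rangle\,G_a(t).$$
By $(*)$ this vanishes at $t=0$, and by (3.12) this again means $\langle v,u_b(f)\rangle=0$.

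Condition (3.8c) now gives $u_b(f)\in K_\ell$, whereas $c_b(f')\in K_\ell^\perp$. Every term in (3.14) vanishes, so $W^{[e]}$ is neutral.

### 3.4 Existence and equivalence

The previous subsection shows that the sequence of any Snyder space satisfies (3.8a) and (3.8c). If $v\perp K_1$, the constant wavefunction $v$ has its boundary value in $W^{[e]}$ for every $e$. It then belongs to ${\cal D}$ by the first formula of (3.6), so $v\in K_0$. This proves (3.8b).

Conversely, let a sequence satisfy (3.8), and put $D=\{\psi\in{\cal Q}:\Gamma\psi\in\overline W\}$. By (3.4) and subsection 3.3, every $x_e$ is essentially self-adjoint on $D$. The closures satisfy (S1)–(S3), since $D$ contains ${\cal C}$, is rotation invariant and does not depend on $e$.

Let $(\tilde K_\ell)$ be the sequence of this Snyder space. Then $\tilde K_\ell\supset K_\ell$, so (3.8a) gives $\tilde K_\ell\perp K_{\ell\pm1}$. On the other hand, (3.8) implies $K_{\ell-1}+K_{\ell+1}=K_\ell^\perp$, with $K_{-1}=0$. Hence $\tilde K_\ell=K_\ell$, and the correspondence is a bijection.

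Finally, an intertwiner commutes with translations, so it is multiplication by a bounded matrix function $T(p)$. The identity $x_iT\psi=Tx_i\psi$ for $\psi\in{\cal C}$ gives
$$(\delta_{ij}+p_ip_j)\,\frac{\partial T}{\partial p_j}=0$$
in the sense of distributions. So $T$ is constant. By (3.6), a constant $T$ maps ${\cal D}$ into ${\cal D}'$ exactly when $TK_\ell\subset K'_\ell$ for all $\ell$. In that case it is an intertwiner, because ${\cal D}$ is a core. This completes the proof.

## 4 Representations and lattices

### 4.1 One-component wavefunctions

For $K=\mathbb C$, the sequence is specified by the set $S=\{\ell:K_\ell=\mathbb C\}$ of angular momenta which may survive at infinite momentum.

*The Snyder spaces with $K=\mathbb C$ are exactly the following. They are irreducible and mutually inequivalent.*
$$\begin{aligned}
{\cal H}_B:&\quad S=\{0,2,4,\dots\},\\
{\cal H}_F:&\quad S=\{1,3,5,\dots\},\\
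{\cal H}_N:&\quad S=\{\dots,N-3,N-1\}\cup\{N+2,N+4,\dots\},\qquad N=1,2,3,\dots
\end{aligned}\tag{4.1}$$
Only nonnegative integers are kept in the last line.

To see this, note that (3.8) now says three things:

- $S$ contains no two consecutive integers.
- $S$ contains exactly one of $0$ and $1$.
- If $\ell\ge1$ is not in $S$, then $S$ contains all of $\ell-1,\ell-3,\dots$ or all of $\ell+1,\ell+3,\dots$.

If no two consecutive integers are missing from $S$, we get ${\cal H}_B$ or ${\cal H}_F$. Otherwise $N$ and $N+1$ are both missing, for some $N\ge1$. The third condition at $\ell=N$ then puts $N-1,N-3,\dots$ in $S$, and at $\ell=N+1$ it puts $N+2,N+4,\dots$ in $S$. The first condition excludes all other integers.

Conversely, each set in (4.1) satisfies the three conditions. Irreducibility and inequivalence follow from the description of the intertwiners.

The first two cases are the conditions $\Gamma\psi(-n)=\pm\Gamma\psi(n)$ of [2]. The simplest new case is ${\cal H}_1$, with $S=\{0,3,5,7,\dots\}$.

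### 4.2 Eigenfunctions of the Cartesian coordinates

*In every Snyder space, each $X_e$ has pure point spectrum $\mathbb Z$, and every eigenvalue is infinitely degenerate.*

The reflection $t\to-t$ preserves each ${\cal Y}_\ell$ and reverses the sign of $[\,,]_e$. It therefore preserves $W^{[e]}$. This space is the graph of the unitary $V$ in (3.2), and the reflection exchanges the two end values. Hence $V=V^{-1}$.

So $X_e$ is the direct sum of a periodic and an antiperiodic operator $i\partial_\theta$ on an interval of length $\pi$. It has the complete set of eigenfunctions
$$e^{-i\nu\theta}\,\eta(y),\qquad V\eta=(-1)^\nu\eta,\qquad\nu\in\mathbb Z, \tag{4.2}$$
with eigenvalues $\nu$.

Since ${\cal D}$ is a core, $W$ is dense in $W^{[e]}$. The eigenspace $V=(-1)^\nu$ is therefore the closed span of the restrictions to $t>0$ of
$$h(y)\,G_{\ell-m}(t)\,v,\qquad v\in K_\ell,\qquad \ell-m\equiv\nu\pmod 2 . \tag{4.3}$$
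These restrictions are linearly independent when $h$ and $v$ run over bases, because the functions all have the same parity in $t$. Infinitely many $K_\ell$ are nonzero by (3.13), and each $\ell\ge1$ allows both parities of $\ell-m$. So both eigenspaces of $V$ are infinite-dimensional, which proves the statement.

For $d=3$, (4.3) also gives the joint spectrum $(\nu,m)$ of $X_3$ and $L_3$, where $m$ may now have either sign. The degeneracy is the number of $\ell\in S$ with $\ell\ge|m|$ and $\ell\equiv\nu+m \pmod 2$. Thus ${\cal H}_B$ occupies the sites with $\nu+m$ even, and ${\cal H}_F$ those with $\nu+m$ odd.

In ${\cal H}_N$, the sites with $\nu+m\equiv N\pmod 2$ are infinitely degenerate. The other sites are occupied only in the strip $|m|<N$, with finite degeneracy $\lceil (N-|m|)/2\rceil$.

### 4.3 Eigenfunctions of the radial coordinate

We define the squared radius $R^2$ as the self-adjoint operator of the closed form $\sum_i\|X_i\psi\|^2$ on ${\cal D}$. It equals $X_iX_i$ on any $\psi\in{\cal D}$ for which all $X_i\psi\in{\cal D}$.

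The spherical harmonics of degree $k$ on $S^d$ are spanned by the functions [15]
$$\phi_{k\ell}=\sin^\ell\chi\;C^{(\ell+\frac{d-1}2)}_{k-\ell}(\cos\chi)\;Y(n),\qquad Y\in{\cal Y}_\ell,\quad 0\le\ell\le k, \tag{4.4}$$
where $C$ denotes a Gegenbauer polynomial. For $d=3$ these are the functions used in [2], with $k=2j$.

*A complete set of eigenfunctions of $R^2$ is given by*
$$\phi_{k\ell}\,v,\qquad v\in\begin{cases}K_\ell,&k-\ell\ \text{even},\\ K_\ell^\perp,&k-\ell\ \text{odd},\end{cases}\qquad R^2=k(k+d-1)-\ell(\ell+d-2). \tag{4.5}$$

Indeed, the form and its domain split according to $\ell$, and then according to $K=K_\ell\oplus K_\ell^\perp$. At angular momentum $\ell$, adding $\ell(\ell+d-2)\|\psi\|^2$ to the form replaces $\cot^2\chi$ in (3.5) by $1/\sin^2\chi$. The result is the Dirichlet integral of the round hemisphere.

By (3.6), the boundary value is free for the $K_\ell$ component and zero for the $K_\ell^\perp$ component. We thus obtain the Neumann and the Dirichlet Laplacian, respectively. By reflection in the equator, their eigenfunctions are the harmonics on $S^d$ which are even and odd in $P_0$. The function (4.4) has parity $(-1)^{k-\ell}$ and Laplace eigenvalue $k(k+d-1)$, which proves (4.5).

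For the spaces (4.1), $k$ is even in ${\cal H}_B$ and odd in ${\cal H}_F$, while
$${\cal H}_N:\qquad k\equiv N+1\ \ \text{for}\ \ell\le N,\qquad k\equiv N\ \ \text{for}\ \ell>N\pmod 2 . \tag{4.6}$$
So for $d=3$, integer and half-integer $j$ occur together in one irreducible representation.

*No two of the spaces (4.1) have the same radial spectrum, counted with degeneracy.* The lowest eigenvalue at angular momentum $\ell$ is $\ell$ if $\ell\in S$, and $3\ell+d$ otherwise. Suppose two sets first differ at $\ell_0$. The sectors $\ell<\ell_0$ contribute equally to the eigenvalue $\ell_0$, and the sectors $\ell>\ell_0$ do not contribute to it. Its degeneracies therefore differ by $\dim{\cal Y}_{\ell_0}$.

For $d=3$, (4.5) gives the following degeneracies.

| $R^2$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| ${\cal H}_B$ | 1 | 0 | 5 | 0 | 9 | 0 | 16 |
| ${\cal H}_F$ | 0 | 3 | 0 | 8 | 0 | 11 | 0 |
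| ${\cal H}_1$ | 1 | 0 | 0 | 7 | 0 | 11 | 3 |
| ${\cal H}_2$ | 0 | 3 | 0 | 1 | 9 | 0 | 13 |

## 5 Commutation Relations and Symmetries

The rotations $U_g$ and the translations $e^{i\xi\cdot p}$ are unitary on ${\cal H}$. Since the eigenfunctions (4.2) and (4.5) are complete, the Euclidean group acts unitarily on all of the above lattices. It remains to examine the algebra generated by the coordinates.

### 5.1 An invariant core

*Every Snyder space has a rotation invariant domain ${\cal D}^\infty\supset{\cal C}$ which is preserved by all $X_i$ and $L_{ij}$, is a core for every $X_e$, and on which the $so(d+1)$ relations hold.*

Let ${\cal D}^\infty$ consist of the functions $\psi$, smooth on the closed hemisphere, such that $M\psi\in{\cal D}$ for every polynomial $M$ in the $x_i$. All the stated properties are immediate except that of being a core. By subsection 3.1, it suffices to prove $W\subset\Gamma{\cal D}^\infty$.

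From (3.8), $K_\ell\subset K_{\ell+1}^\perp=K_\ell^-+K^+_{\ell+2}$. If $v\in K_\ell$ is decomposed accordingly, its first part lies in $K_\ell$, and hence so does its second part. Thus
$$K_\ell=K_\ell^-+K_\ell^+ . \tag{5.1}$$
It is then enough to produce the boundary values $Yv$ with $Y\in{\cal Y}_\ell$ and $v\in K^\pm_\ell$.

We use the two harmonic functions
$$F_-(\vec P)=|\vec P|^{\ell}\,Y(n),\qquad F_+(\vec P)=|\vec P|^{2-d-\ell}\,Y(n).$$
Let $\psi$ be a smooth function equal to $F_\pm v$ near the equator, so that $\Gamma\psi=Yv$.

By (2.4) and induction, a product of the $x_i$ applied to $F_\pm$ is a linear combination of terms $P_0^c\,\vec P^{\,\alpha}\,\partial^\beta F_\pm$, where the multi-indices satisfy $c+|\alpha|=|\beta|$. At the equator only the terms $n^\alpha\partial^\beta F_\pm$ with $|\alpha|=|\beta|=s$ remain.

The function $\partial^\beta F_\pm$ is harmonic and homogeneous, so its restriction to $S^{d-1}$ lies in ${\cal Y}_{\ell\pm s}$. (It vanishes if this index is negative.) Each of the $s$ factors of $n$ changes the degree by one. Therefore
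$$\Gamma M\psi\in({\cal Y}_\ell\oplus{\cal Y}_{\ell\pm2}\oplus{\cal Y}_{\ell\pm4}\oplus\cdots)\otimes v\ \subset\ W,$$
where the last inclusion is the definition of $K^\pm_\ell$. So $\psi\in{\cal D}^\infty$, as required.

The mixed relation in (2.1) holds on ${\cal C}$, which is a core for the momenta. It also holds on all of ${\rm Dom}\,X_i$ in the form
$$[X_i,f(p)]=i(\delta_{ij}+p_ip_j)\,\frac{\partial f}{\partial p_j},\qquad f\in C_c^\infty(\mathbb R^d).$$
One cannot ask for a core of $X_e$ on which the $p_i$ themselves act, even in ${\cal H}_B$ or ${\cal H}_F$. For if $\psi\in{\rm Dom}\,X_e$ and $(e\cdot p)\psi=\psi\tan\theta$ is square integrable, then $\Gamma_e\psi=0$.

### 5.2 Action of $SO(d+1)$

Here we characterize the two representations of [2] among all Snyder spaces.

*The following are equivalent:*

1. *The rotations extend to a unitary representation of $Spin(d+1)$ in which $X_e$ generates the rotations in the plane of $e$ and the $P_0$ axis.*
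2. *${\cal D}$ is preserved by multiplication by all $P_AP_B$, $A,B=0,\dots,d$.*
3. *$K_{\ell+1}=K_\ell^\perp$ for all $\ell$. That is, the space is a direct sum of $\dim K_0$ copies of ${\cal H}_B$ and $\dim K_1$ copies of ${\cal H}_F$.*

The products $P_AP_B$ embed $\mathbb{RP}^d$ in the space of matrices. The second condition thus expresses the compactification of momentum space to $\mathbb{RP}^d$, which is $SO(3)$ for $d=3$. Note also that the first condition implies (S2) and (S3), because the smooth vectors of a unitary representation form a core for every generator.

*3 implies 1 and 2.* It is enough to treat ${\cal H}_B$ and ${\cal H}_F$. Extend the wavefunctions to $S^d$ as even or odd functions under the antipodal map. Then $SO(d+1)$ acts unitarily. The smooth functions form a core for each generator, and they restrict to elements of ${\cal D}$. The generator for the direction $e$ is thus a self-adjoint restriction of $X_e$, and so equals it. Condition 2 follows from (3.6), since $P_AP_B$ is smooth and has an even boundary value.

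*2 implies 3.* By (3.6), multiplication by $t^2$ maps $W$ into $\overline W$. In the sector $m=0$, the product $t^2G_\ell$ has a nonzero component along $G_{\ell+2}$, and $t^2G_{\ell+2}$ has one along $G_\ell$. Hence $K_\ell=K_{\ell+2}$ for all $\ell$, and (3.8b) gives condition 3.

*1 implies 3.* By the Peter–Weyl theorem, ${\cal H}$ is a direct sum of finite-dimensional irreducible subspaces. Each lies in ${\cal D}$ and is preserved by the $X_i$. On each of them, $R^2+\frac12L_{ij}L_{ij}$ is therefore the Casimir operator, and so is constant. It follows that each eigenspace of this operator is a sum of such subspaces.

By (4.5), the eigenspace for $k(k+d-1)$ is spanned by the listed functions $\phi_{k\ell}v$ with that value of $k$. It is finite-dimensional, and by the above it is invariant under the differential operators $x_i$. The harmonics of degree $k$ on $S^d$ form an irreducible $so(d+1)$ module. The eigenspace must then be this module tensored with a single subspace of $K$. Comparing $\ell=k$ with $\ell=k-1$ in (4.5) gives $K_k=K_{k-1}^\perp$ for all $k\geq1$.

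## 6 Discussion

The classification separates two properties of Snyder space which are usually derived together. The Cartesian lattice follows from self-adjointness on a common core and rotational covariance. The action of $SO(d+1)$, or equivalently the projective topology of momentum space, is an additional postulate. With it there are exactly two irreducible Snyder spaces. Without it there is the further sequence ${\cal H}_N$ for one-component wavefunctions, and there are continuous families when more components are allowed.

This bears on the suggestion in [2] that integer and half-integer $j$ might be tied to Bose and Fermi statistics. By (4.6), the commutation relations and Euclidean symmetry do not by themselves separate the two kinds of $j$ into different representations. An argument for such a connection needs further input, such as one of the conditions of subsection 5.2.

Several cases are not covered here. For $d=2$ the spaces ${\cal Y}_\ell$ are reducible under rotations, so the reflection argument of subsection 4.2 does not apply. Finite multiplicity was used in subsection 3.3. We have also not included intrinsic spin in $L_{ij}$, nor treated the Lorentz covariant algebra, whose boundary at infinite momentum is noncompact.

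## Appendix A  Sample families with several components

We give two families of solutions to (3.8). They show that Snyder spaces are not in general direct sums of the spaces (4.1).

First take $K=\mathbb C^2$, with unit vectors $u,v$ such that $0<|\langle u,v\rangle|<1$. Set
$$K_0=u^\perp,\quad K_1=\mathbb Cu,\quad K_2=0,\quad K_3=\mathbb Cv,\quad K_{\ell+1}=K_\ell^\perp\ \ (\ell\ge3). \tag{A.1}$$
Conditions (3.8a) and (3.8b) are clear. Condition (3.8c) holds at $\ell=1$ because $K_0^-=K_1^\perp$, and at $\ell\ge3$ because $K^+_{\ell+1}=K_\ell^\perp$. At $\ell=2$ it reads $\mathbb Cu+\mathbb Cv=K$.

A matrix preserving the three distinct lines $u^\perp$, $\mathbb Cu$ and $\mathbb Cv$ is a scalar, so the space is irreducible. Different values of $|\langle u,v\rangle|$ give inequivalent spaces.

Next take $K=\mathbb C^s\oplus\mathbb C^s\oplus\mathbb C^s$, with positive definite $s\times s$ matrices $A$ and $B$. With $z$ ranging over $\mathbb C^s$, set
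$$K_1=\{(0,Az,z)\},\quad K_2=\{(z,0,0)\},\quad K_3=\{(0,z,0)\},\quad K_4=\{(Bz,0,z)\}, \tag{A.2}$$
together with $K_0=K_1^\perp$ and $K_{\ell+1}=K_\ell^\perp$ for $\ell\ge4$.

As before, only (3.8c) at $\ell=2,3$ needs checking. We have $K_1^-=K_1$, $K_2^-=K_2$, $K_3^+=K_3$ and $K_4^+=K_4$. The two conditions are then $K_2^\perp=K_1+K_3$ and $K_3^\perp=K_2+K_4$, and both hold.

A unitary intertwiner from $(A,B)$ to $(A',B')$ preserves $K_2$ and $K_3$. It therefore has the form ${\rm diag}(T_1,T_2,T_3)$, with $T_2A=A'T_3$ and $T_1B=B'T_3$. Uniqueness of the polar decomposition gives $T_1=T_2=T_3$.

Two such Snyder spaces are thus equivalent exactly when the pairs of matrices are simultaneously unitarily equivalent. The self-intertwiners form a $*$-algebra, which is spanned by its unitaries. So the space is irreducible exactly when only scalars commute with both $A$ and $B$. This holds, for example, if $A$ is diagonal with distinct entries and $B$ has no zero entries. Continuous families of irreducible Snyder spaces therefore exist with arbitrarily many components.

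## Appendix B  Role of the assumptions

Here we show that the result of subsection 4.2 fails if either (S2) or (S3) is omitted. We take $K=\mathbb C$.

To omit (S2), fix a nonzero $c\in\mathbb R^d$. Let $D$ consist of the smooth functions on the closed hemisphere whose boundary value is $e^{ic\cdot n}$ times an even function. Multiplication by $e^{ic\cdot n}$ is unitary on ${\cal E}_e$ and preserves $[\,,]_e$. By (3.4) and the result for ${\cal H}_B$, every $x_e$ is essentially self-adjoint on $D$. So (S1) and (S3) hold.

The unitary in (3.2) is now
$$(V\eta)(y)=e^{2ic\cdot(y+re)}\,\eta(-y),\qquad V^2=e^{4i(c\cdot e)\sqrt{1-y^2}} . \tag{B.1}$$
If $c\cdot e\ne0$, then $V^2$ has no eigenvalues. An eigenfunction of $X_e$ would supply an eigenvector of $V$, so $X_e$ has purely continuous spectrum.

To omit (S3), choose $V=e^{i\varphi}$ in every direction. This satisfies (S1) and (S2), and the spectrum is $2\mathbb Z-\varphi/\pi$, with $\varphi$ arbitrary.
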